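\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cl}{\mathsf{C}}
\newcommand{\Sc}{\mathsf{S}}

\title{The Clebsch graph and Haemers' graph have Shannon capacity larger than their independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1979 Haemers showed that the Shannon capacity of a graph can be smaller than its Lov\'asz number. His example, the complement of the Schl\"afli graph, has independence number $6$, Shannon capacity at most $7$ and Lov\'asz number $9$. This left open whether its capacity is simply $6$, that is, whether block coding gives any advantage on this channel. The same question arises for the Clebsch graph, whose capacity lies between $5$ and $6$.

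We show that block coding helps in both cases. The Clebsch graph has capacity at least $\xi=5.0187\ldots$, the positive root of $x^3-22x-16$, and Haemers' graph has capacity at least $1+\xi$. We do not determine the exact values.

The proof finds a weighted pentagon in the square of the Clebsch graph that has no edges to an independent set of size $22$. Multiplying it with a second weighted pentagon gives a cubic inequality that holds on the whole asymptotic spectrum of graphs. The construction is explicit and can be checked by hand.
\end{abstract}

\section{Introduction}

We study the Shannon capacity of the intersection graph of the $27$ lines on a smooth cubic surface, and of its induced subgraph the Clebsch graph. The first graph is the complement of the Schl\"afli graph. We call it \emph{Haemers' graph}, since Haemers \cite{Hae79} used it to answer Lov\'asz's question whether the Shannon capacity always equals the theta function. Our main result is that the capacity of each of these graphs is strictly larger than its independence number.

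The capacity $\Theta(G)$ was introduced by Shannon \cite{Sha56} and measures the growth of the independence number $\alpha$ on the strong powers of $G$. The main upper bounds are the theta function of Lov\'asz \cite{Lov79} and the rank bound of Haemers \cite{Hae79}, together with its fractional version \cite{BC19}. They determine the capacity of many strongly regular graphs (see, e.g., Peeters \cite{Pee96} and Sason \cite{Sas24}). The matching lower bound usually comes from a single independent set, or from the graph being self-complementary. Other lower bounds have been developed mostly for odd cycles, where recursive constructions have recently given new records (Itty--Rosin--Carstensen--Reichman \cite{IRCR26}, Buys--Polak--Zuiddam \cite{BPZ26}, Tandon \cite{Tan26}), and for their complements (Bohman--Holzman \cite{BH03}, Day--Johnson \cite{DJ17}).

For Haemers' graph the classical bounds give $6\le\Theta\le 7$, and for the Clebsch graph they give $5\le\Theta\le 6$. To our knowledge, neither interval has been narrowed before. In particular, it was open whether Haemers' separation of capacity and theta function is one in which the capacity is just the independence number.

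The closest earlier work in method is that of Bohman and Holzman, who proved that complements of odd cycles have capacity larger than $2$. Their phenomenon extends to any graph in which one can move from a vertex to a non-neighbour by exchanging single vertices of maximum independent sets (Section~\ref{sec:dis}). The Clebsch graph admits no such exchange at all. Our main observation is that these exchanges do exist in its square, where they can be assembled from exchanges of three vertices at a time.

Our results are as follows.
\begin{itemize}
\item The Clebsch graph has Shannon capacity greater than $5.0187$, and Haemers' graph has Shannon capacity greater than $6.0187$. This decides whether $\Theta=\alpha$ for these graphs. The exact capacities remain open.
\item The gain is already visible in the third powers, which have independent sets of size $5^3+1$ and $6^3+1$, respectively.
\item The strict inequality $\Theta>\alpha$ extends to an infinite family of collinearity graphs of binary quadrics, whose first member is Haemers' graph.
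\end{itemize}

\section{The two graphs and the known bounds}\label{sec:graphs}

All graphs are finite and simple. We write $G\boxtimes H$ for the strong product, $G\sqcup H$ for the disjoint union, $E_n$ for the edgeless graph on $n$ vertices, and $[n]=\{1,\dots,n\}$. The Shannon capacity is
\[
\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}.
\]
Two vertices are called \emph{skew} if they are distinct and non-adjacent. Two sets of vertices are skew if every vertex of one is skew to every vertex of the other, so skew sets are disjoint. Two vertices of a strong product are skew if and only if they are skew in at least one coordinate.

Haemers' graph $\Sc$ has the $27$ vertices $a_i$ and $b_i$ for $i\in[6]$, and $c_{ij}=c_{ji}$ for distinct $i,j\in[6]$. Its edges are
\[
a_ib_j\quad(i\ne j),\qquad a_ic_{ij},\qquad b_ic_{ij},\qquad c_{ij}c_{kl}\quad(\{i,j\}\cap\{k,l\}=\emptyset).
\]
The Clebsch graph $\Cl$ is the subgraph induced by the $16$ vertices skew to $a_6$. These are $a_1,\dots,a_5$, the ten $c_{ij}$ with $i,j\in[5]$, and $b:=b_6$. The skew pairs in $\Cl$ are therefore given by four rules:
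\begin{enumerate}[(S1)]
\item $a_i$ is skew to $a_j$ for $i\ne j$.
\item $a_k$ is skew to $c_{ij}$ for $k\notin\{i,j\}$.
\item $c_{ij}$ is skew to $c_{ik}$ for $j\ne k$.
\item $b$ is skew to every $c_{ij}$.
\end{enumerate}

Both graphs are strongly regular. The adjacency eigenvalues of $\Sc$ are $10,1,-5$ with multiplicities $1,20,6$, and those of $\Cl$ are $5,1,-3$ with multiplicities $1,10,5$ (see \cite{BVM22}). We recall Haemers' argument, in the slightly sharper form given by Cvetkovi\'c's inertia bound.

\begin{lemma}\label{lem:upper}
For every $n\ge1$,
\[
5^n\le\alpha(\Cl^{\boxtimes n})\le\frac{6^n+4^n}{2}
\qquad\text{and}\qquad
6^n\le\alpha(\Sc^{\boxtimes n})\le\frac{7^n+5^n}{2}.
\]
In particular, $\alpha(\Cl)=5\le\Theta(\Cl)\le6$ and $\alpha(\Sc)=6\le\Theta(\Sc)\le7$.
\end{lemma}

\begin{proof}
The vertices $a_i$ form an independent set, which gives the lower bounds. Let $A$ be the adjacency matrix, and put $p=5$ for $\Cl$ and $p=6$ for $\Sc$. The matrix $I-A$ has $p$ positive eigenvalues and one negative eigenvalue. Hence $(I-A)^{\otimes n}$ has $\frac12((p+1)^n+(p-1)^n)$ positive eigenvalues. Its principal submatrix on an independent set is an identity matrix, so the size of the set is at most this number.
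\end{proof}

\section{Result: capacity exceeds independence number}

The polynomial $x^3-22x-16$ has exactly one positive root, by Descartes' rule of signs. We denote it by $\xi$. Substitution gives $5.0187<\xi<5.0188$.

\begin{theorem}\label{th:main}
We have $\Theta(\Cl)\ge\xi>\alpha(\Cl)$ and $\Theta(\Sc)\ge1+\xi>\alpha(\Sc)$.
\end{theorem}

The proof has three steps.
\begin{enumerate}[(1)]
\item We call five independent sets a pentagon if cyclically consecutive ones are skew. Two pentagons give an independent set in the product of their graphs. The Clebsch graph contains a pentagon with sizes $(1,3,2,2,3)$.
\item We rearrange the standard independent set of size $25$ in $\Cl\boxtimes\Cl$. This gives $22$ independent vertices that are skew to a pentagon with sizes $(1,2,1,2,1)$.
\item The product of the two pentagons has size $16$, whereas the product of independent sets of sizes $3$ and $5$ has size $15$. Together with (2), this gives $x^3\ge22x+16$ for the value $x$ of every spectral point on $\Cl$.
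\end{enumerate}

Section~\ref{sec:spec} recalls the asymptotic spectrum. Steps (1) and (2) are carried out in Sections~\ref{sec:pent} and~\ref{sec:square}. As a warm-up we construct the independent sets in the third powers in Section~\ref{sec:warm}. We prove Theorem~\ref{th:main} and its extension to quadrics in Section~\ref{sec:proof}. Section~\ref{sec:dis} gives the general exchange criterion and some open problems.

\section{Cohomomorphisms and the asymptotic spectrum}\label{sec:spec}

A \emph{cohomomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that sends skew pairs to skew pairs. We write $G\le H$ if one exists. For example, $G\le H$ whenever $G$ is an induced subgraph of $H$, and $E_n\le H$ if and only if $\alpha(H)\ge n$. The relation $\le$ is preserved by strong products and disjoint unions.

A \emph{spectral point} is a function $f$ from graphs to nonnegative real numbers that is monotone under $\le$ and satisfies
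\[
f(E_1)=1,\qquad f(G\sqcup H)=f(G)+f(H),\qquad f(G\boxtimes H)=f(G)f(H).
\]
The set of spectral points is the asymptotic spectrum of graphs.

\begin{theorem}[Zuiddam \cite{Zui19}]\label{th:dual}
For every graph $G$, the capacity $\Theta(G)$ is the minimum of $f(G)$ over all spectral points $f$.
\end{theorem}

\section{Pentagons of independent sets}\label{sec:pent}

A \emph{pentagon} in a graph is a sequence $(X_i)_{i\in\ZZ_5}$ of independent sets such that $X_i$ is skew to $X_{i+1}$ for every $i$. Its \emph{type} is $(|X_0|,\dots,|X_4|)$. The next lemma is the weighted form of Shannon's five-word code for the $5$-cycle \cite{Sha56}.

\begin{lemma}\label{lem:product}
Let $(X_i)$ be a pentagon in $G$ and $(Y_i)$ a pentagon in $H$. Then
\[
\alpha(G\boxtimes H)\ge\sum_{i\in\ZZ_5}|X_i|\,|Y_{2i}|.
\]
\end{lemma}

\begin{proof}
Each set $X_i\times Y_{2i}$ is independent. For distinct $i,j\in\ZZ_5$, either $i-j=\pm1$ or $2i-2j=\pm1$. In the first case $X_i$ is skew to $X_j$, and in the second case $Y_{2i}$ is skew to $Y_{2j}$. So the five product sets are pairwise skew, and their union is an independent set of the stated size.
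\end{proof}

\begin{lemma}\label{lem:Y}
The graph $\Cl$ contains a pentagon of type $(1,3,2,2,3)$.
\end{lemma}

\begin{proof}
Take
\begin{gather*}
Y_0=\{c_{45}\},\qquad Y_1=\{a_1,a_2,a_3\},\qquad Y_2=\{a_4,a_5\},\\
Y_3=\{c_{12},c_{13}\},\qquad Y_4=\{b,c_{14},c_{15}\}.
\end{gather*}
These sets are independent by (S1), (S3) and (S4). The pair $(Y_1,Y_2)$ is skew by (S1). The pairs $(Y_0,Y_1)$ and $(Y_2,Y_3)$ are skew by (S2). The pairs $(Y_3,Y_4)$ and $(Y_4,Y_0)$ are skew by (S3) and (S4).
\end{proof}

\section{A pentagon in the square of the Clebsch graph}\label{sec:square}

For distinct $i,j,k\in[5]$, put
\[
T_{ijk}=\{c_{ij},c_{ik},c_{jk}\}.
\]
By (S2)--(S4), this set is independent, and
\begin{equation}\label{eq:T}
T_{ijk}\text{ is skew to $b$ and to every $a_l$ with }l\notin\{i,j,k\}.
\end{equation}
Thus we may exchange $\{a_i,a_j,a_k\}$ for $T_{ijk}$ in the independent set $\{a_1,\dots,a_5\}$. This is the classical quadratic Cremona transformation. It replaces three neighbours of $b$ by three vertices skew to $b$.

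In $\Cl$ the exchange leaves two neighbours of $b$. In the square we can do better. The vertex $(b,b)$ is adjacent to all $25$ vertices $(a_i,a_j)$, and $25\equiv1\pmod3$. By making exchanges along both rows and columns we can remove all but one of these neighbours. (Tilings that become possible only after passing to a power also appear in Gruslys--Leader--Tan \cite{GLT16}.) We use the following pattern, in which the cell in row $i$ and column $j$ stands for $(a_i,a_j)$:
\[
\begin{array}{c|ccccc}
 &1&2&3&4&5\\\hline
1&R_1&R_5&*&R_1&R_1\\
2&R_1&R_5&*&R_1&R_1\\
3&R_4&R_2&*&R_2&R_2\\
4&R_4&R_2&*&R_2&R_2\\
5&R_4&R_5&R_3&R_3&R_3
\end{array}
\]
One further exchange can be made on any three of the four starred cells. This freedom produces the pentagon.

\begin{lemma}\label{lem:square}
There is a graph $W$ containing a pentagon of type $(1,2,1,2,1)$ such that
\[
E_{22}\sqcup W\le\Cl\boxtimes\Cl.
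\]
\end{lemma}

\begin{proof}
Define five independent sets in $\Cl\boxtimes\Cl$ by
\begin{gather*}
R_1=\{a_1,a_2\}\times T_{145},\qquad
R_2=\{a_3,a_4\}\times T_{245},\qquad
R_3=\{a_5\}\times T_{345},\\
R_4=T_{345}\times\{a_1\},\qquad
R_5=T_{125}\times\{a_2\}.
\end{gather*}
They are pairwise skew. For each pair, the following table gives a coordinate in which this holds by (S1) or \eqref{eq:T}:
\[
\begin{array}{c|cccc}
 &R_2&R_3&R_4&R_5\\\hline
R_1&1&1&1&2\\
R_2& &1&2&1\\
R_3& & &2&2\\
R_4& & & &2
\end{array}
\]
Hence $R=R_1\cup\dots\cup R_5$ is independent, of size $6+6+3+3+3=21$.

Let
\[
Z=\{(b,b)\}\cup\{(a_i,a_3): i\in[4]\}\cup\{(c_{ij},a_3):1\le i<j\le4\}.
\]
We check that $Z$ is skew to $R$. The vertex $(b,b)$ is skew to $R_1,R_2,R_3$ in the second coordinate and to $R_4,R_5$ in the first. Every other vertex of $Z$ has second coordinate $a_3$, which is skew to $T_{145}$, $T_{245}$, $a_1$ and $a_2$. So it is skew to $R_1,R_2,R_4,R_5$. Its first coordinate is skew to $a_5$, so it is also skew to $R_3$.

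Inside $Z$, take $z=(c_{12},a_3)$ and
\begin{gather*}
X_0=\{(a_4,a_3)\},\qquad X_1=\{c_{13},c_{23}\}\times\{a_3\},\qquad X_2=\{(b,b)\},\\
X_3=\{c_{14},c_{24}\}\times\{a_3\},\qquad X_4=\{(a_3,a_3)\}.
\end{gather*}
The first coordinates of $X_0,\dots,X_4$ are
\[
\{a_4\},\quad\{c_{13},c_{23}\},\quad\{b\},\quad\{c_{14},c_{24}\},\quad\{a_3\}.
\]
By (S1)--(S4), these five sets form a pentagon in $\Cl$, and each is skew to $c_{12}$. Therefore $(X_i)$ is a pentagon of type $(1,2,1,2,1)$, and each $X_i$ is skew to $z$.

Let $W$ be the subgraph induced by $X_0\cup\dots\cup X_4$. The set $R\cup\{z\}$ is independent, has $22$ elements, and is skew to $V(W)$. So $E_{22}\sqcup W$ is an induced subgraph of $\Cl\boxtimes\Cl$.
\end{proof}

\section{Warm-up: the third power}\label{sec:warm}

We first combine the two pentagons into one inequality between graphs.

\begin{proposition}\label{prop:cubic}
$(E_{22}\boxtimes\Cl)\sqcup E_{16}\le\Cl^{\boxtimes3}$.
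\end{proposition}

\begin{proof}
Let $W$ be as in Lemma~\ref{lem:square}. Apply Lemma~\ref{lem:product} to its pentagon $(X_i)$ and to the pentagon $(Y_i)$ of Lemma~\ref{lem:Y}. This gives
\begin{align*}
\alpha(W\boxtimes\Cl)
&\ge|X_0||Y_0|+|X_1||Y_2|+|X_2||Y_4|+|X_3||Y_1|+|X_4||Y_3|\\
&=1\cdot1+2\cdot2+1\cdot3+2\cdot3+1\cdot2=16.
\end{align*}
Multiplying the inequality of Lemma~\ref{lem:square} by $\Cl$, we obtain
\[
(E_{22}\boxtimes\Cl)\sqcup E_{16}\le(E_{22}\boxtimes\Cl)\sqcup(W\boxtimes\Cl)\le\Cl^{\boxtimes3}.\qedhere
\]
\end{proof}

This already separates the capacities from the independence numbers.

\begin{corollary}\label{cor:cube}
$\alpha(\Cl^{\boxtimes3})\ge126$ and $\alpha(\Sc^{\boxtimes3})\ge217$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:cubic} gives $\alpha(\Cl^{\boxtimes3})\ge22\cdot5+16=126$. Since $a_6$ is skew to every vertex of $\Cl$, we have
\begin{equation}\label{eq:SC}
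\Cl\sqcup E_1\le\Sc.
\end{equation}
Expanding the third power of the left-hand side gives
\[
\alpha(\Sc^{\boxtimes3})\ge\alpha(\Cl^{\boxtimes3})+3\alpha(\Cl^{\boxtimes2})+3\alpha(\Cl)+1\ge126+75+15+1=217.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Corollary~\ref{cor:cube} uses only five vertices from each of the $22$ copies of $\Cl$ in Proposition~\ref{prop:cubic}. Passing to the spectrum lets us use each copy in full.

\subsubsection*{The Clebsch graph and Haemers' graph}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be a spectral point and put $x=f(\Cl)$. Then $x\ge f(E_5)=5$. Applying $f$ to Proposition~\ref{prop:cubic} gives
\[
x^3\ge22x+16.
\]
The polynomial $x^3-22x-16$ is negative on $[0,\xi)$, so $x\ge\xi$. By \eqref{eq:SC}, also $f(\Sc)\ge1+\xi$. As $f$ was arbitrary, Theorem~\ref{th:dual} gives $\Theta(\Cl)\ge\xi$ and $\Theta(\Sc)\ge1+\xi$. The independence numbers are $5$ and $6$ by Lemma~\ref{lem:upper}.
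\end{proof}

\begin{remark}
Duality can be avoided, and the codes can be written down recursively. Put $\alpha_n=\alpha(\Cl^{\boxtimes n})$, with $\alpha_0=1$. Multiplying Proposition~\ref{prop:cubic} by $\Cl^{\boxtimes n}$ gives
\[
\alpha_{n+3}\ge22\alpha_{n+1}+16\alpha_n.
\]
By induction $\alpha_n\ge(5/\xi)^2\xi^n$, so $\Theta(\Cl)\ge\xi$. The bound for $\Sc$ then follows from \eqref{eq:SC} and Shannon's inequality $\Theta(G\sqcup H)\ge\Theta(G)+\Theta(H)$ \cite{Sha56}.
\end{remark}

\subsubsection*{An infinite family}

Let $m\ge3$ be odd. We identify vectors in $\FF_2^{2m}$ with subsets of $[2m]$. Consider the nondegenerate quadratic form $Q(x)=\sum_{i<j}x_ix_j$, whose polar form is
\[
B(x,y)=|x|\,|y|-|x\cap y|\pmod2.
\]
Let $\Gamma_m$ be the collinearity graph of its quadric. The vertices are the nonzero $x$ with $Q(x)=0$, that is, with $|x|\equiv0$ or $1\pmod4$. Distinct vertices are adjacent when $B(x,y)=0$. Thus two vertices are skew exactly when $B(x,y)=1$.

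\begin{corollary}
For every odd $m\ge3$,
\[
\alpha(\Gamma_m)=2m<2m+(\xi-5)\le\Theta(\Gamma_m)\le2m+1.
\]
\end{corollary}

\begin{proof}
The $2m$ singletons are independent. Suppose that $x_1,\dots,x_{2m},y$ are pairwise skew. The Gram matrix of the $x_i$ is $J-I$, which is invertible over $\FF_2$ because its order is even. So the $x_i$ form a basis. Both $y$ and $\sum_ix_i$ pair to $1$ with every $x_j$, and hence they are equal. But then $Q(y)=\binom{2m}{2}\equiv1\pmod2$, a contradiction. This proves $\alpha(\Gamma_m)=2m$.

The upper bound is Haemers' rank bound. The matrix $(1+B(x,y))_{x,y}$ has rank at most $2m+1$ over $\FF_2$, and its $n$th tensor power restricts to an identity matrix on every independent set of $\Gamma_m^{\boxtimes n}$.

For the lower bound, map the vertices of $\Sc$ by
\[
a_i\mapsto\{i\},\qquad b_i\mapsto[6]\setminus\{i\},\qquad c_{ij}\mapsto[2m]\setminus\{i,j\}.
\]
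The images have sizes $1$, $5$ and $2m-2$, so they are vertices of $\Gamma_m$. With $i,j,k$ distinct, the skew pairs of $\Sc$ are
\[
(a_i,a_j),\quad(a_i,b_i),\quad(b_i,b_j),\quad(a_k,c_{ij}),\quad(b_k,c_{ij}),\quad(c_{ij},c_{ik}).
\]
In the first three cases both images have odd size, and they intersect in $0$, $0$ and $4$ elements. In the last three cases one image has even size, and they intersect in $1$, $3$ and $2m-3$ elements. So $B=1$ in all six cases. The singletons $\{l\}$ with $l>6$ also pair to $1$ with each other and with all $27$ images. Therefore $\Sc\sqcup E_{2m-6}\le\Gamma_m$. Every spectral point then satisfies $f(\Gamma_m)\ge(1+\xi)+(2m-6)$, and Theorem~\ref{th:dual} finishes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:dis}

We first explain the general principle behind the pentagon in Lemma~\ref{lem:square}, and then list some questions.

\subsubsection*{Critical edges}

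An edge $uv$ of $G$ is \emph{critical} if deleting it increases the independence number. Equivalently, some independent set of size $\alpha(G)-1$ is skew to both $u$ and $v$. A path of critical edges with non-adjacent ends gives a weighted odd cycle, and we can apply to it the following form of the Bohman--Holzman construction.

\begin{theorem}[Day--Johnson {\cite[Section~2]{DJ17}}]\label{th:DJ}
For every $n$ there are an integer $m$, odd integers $n_1,\dots,n_m\ge n$, and $2^m+1$ words in $\ZZ_{n_1}\times\dots\times\ZZ_{n_m}$ with the following properties. Any two of the words differ by $\pm1$ in some coordinate. One word is zero, and no other word has a zero entry.
\end{theorem}

In \cite{DJ17} such a family is called a rooted round colouring of $K_{2^m+1}$.

\begin{proposition}\label{prop:critical}
If two skew vertices of $G$ are joined by a path of critical edges, then $\Theta(G)>\alpha(G)$.
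\end{proposition}

\begin{proof}
Let the path be $v_0,\dots,v_s$, and put $n=2s+1$ and $k=\alpha(G)$. Let $X_{2i}=\{v_i\}$, and let $X_{2i-1}$ be an independent set of size $k-1$ that is skew to $v_{i-1}$ and $v_i$. Then $X_t$ is skew to $X_{t+1}$ for every $t\in\ZZ_n$.

Take the words of Theorem~\ref{th:DJ}. We may assume that every $n_j$ equals $n$. Indeed, map $t\in\{0,\dots,n_j-1\}$ to itself if $t<n$, and otherwise to whichever of $n-2$ and $n-1$ has the parity of $t$. This preserves differences $\pm1$ and sends only zero to zero.

For each word $w$, form the independent set $X_{w_1}\times\dots\times X_{w_m}$. These sets are pairwise skew. The $2^m$ nonzero words have entries in $\{1,\dots,n-1\}$, so any two of them differ in parity in some coordinate. Hence each parity pattern occurs exactly once among them, and their sets have total size $(1+(k-1))^m=k^m$. The zero word contributes one more vertex, so $\alpha(G^{\boxtimes m})\ge k^m+1$.
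\end{proof}

Proposition~\ref{prop:critical} does not apply to the Clebsch graph itself. The vertices skew to both $b$ and $a_5$ are the six $c_{ij}$ with $i,j\in[4]$. They induce a perfect matching, which has independence number $3$. Since $\Cl$ is edge-transitive, it has no critical edge. This is why our construction starts in the square.

\subsubsection*{Open problems}

\begin{itemize}
\item \textbf{Exact values.} We know that $5.0187<\Theta(\Cl)\le6$ and $6.0187<\Theta(\Sc)\le7$, and we do not expect the lower bounds to be tight. By Lemma~\ref{lem:upper}, the upper bounds are not attained by any finite power. Is $\Theta(\Sc)<7$? By \eqref{eq:SC}, this would imply $\Theta(\Cl)<6$, so that the Lov\'asz number of the Clebsch graph, which is $6$, would not be tight.

\item \textbf{Comparing the two graphs.} Our codes for $\Sc$ use only $17$ of its $27$ vertices. Is $\Theta(\Sc)>1+\Theta(\Cl)$?

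\item \textbf{Exchanges in powers.} If $\Theta(G)=\alpha(G)$, then Proposition~\ref{prop:critical} restricts the critical edges of every power of $G$. Which exchanges between maximum independent sets of $G$ force two skew vertices of some power to be joined by critical edges?
\end{itemize}

\end{document}
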